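\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,framed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sym}{\mathbin{\triangle}}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\spl}{split}
\DeclareMathOperator{\poly}{poly}

\title{Fully Dynamic Correlation Clustering with Vertex Updates:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Dharangutte, Fan, Wang, Xie, and Zhou recently proved that an
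$O(1)$-approximate correlation clustering can be maintained under arbitrary
vertex insertions and deletions in polylogarithmic amortized time. We give a
short, self-contained proof of their theorem, including its extension to a
white-box adversary. The amortized update time is $O(\log^6 n)$.

Our algorithm is a single loop. It draws an unclustered vertex with probability
proportional to a stored estimate of its degree, tries three local operations,
and stops after $\Theta(\log n)$ consecutive failures. Clusters are organized
around near-cliques that only deletions can destroy, so the running time follows
by counting. The analysis compares the output directly with an optimal
clustering and uses no sparse-dense decomposition.
\end{abstract}

\section{Introduction}

In correlation clustering, introduced by Bansal, Blum, and Chawla~\cite{BBC04},
every pair of vertices is labeled $(+)$ or $(-)$. The task is to partition the
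vertices so as to minimize the number of \emph{disagreements}: $(+)$ pairs that
are separated and $(-)$ pairs that are placed together. When the input changes
over time, one would like to keep a good partition without recomputing it.

Most dynamic algorithms for the problem handle updates that flip one label.
Against an oblivious adversary, an expected $3$-approximation can be maintained
in polylogarithmic time per flip~\cite{BDHSS19,CZ19}, and a ratio arbitrarily
close to $3$ in constant time~\cite{DMM24}. Constant ratios are also known
against adaptive adversaries~\cite{BDPSW25,CCL26}.

\paragraph{Vertex insertions/deletions.}
A vertex update adds or removes up to $n-1$ labels at once, so a fast algorithm
cannot read it. The algorithm instead queries adjacency lists that are
maintained externally, as in~\cite{AW22}. In this model, Cohen-Addad, Lattanzi,
Maggiori, and Parotsidis~\cite{CLMP24} obtained a constant ratio in
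polylogarithmic amortized time for arbitrary insertions and \emph{random}
deletions. Dalirrooyfard, Makarychev, and Mitrovi\'c~\cite{DMM25} brought the
ratio close to $20$, with a weaker form of random deletions.

Arbitrary deletions were first handled by Braverman, Dharangutte, Fan, Wang,
Xie, and Zhou~\cite{BDFWXZ26}. Theirs is the only proof we know of, and it is
long. It develops a relaxed sparse-dense decomposition with its own charging
argument, a scheduler for scanning $O(\log n)$ lists of singletons, and a system
of budgets passed between clusters. This leads us to ask:
\begin{quote}
\centering\emph{How much of this machinery do arbitrary vertex deletions require?}
\end{quote}

\subsection{Our Contributions}

We show that all three components can be dropped. The statement below contains
both the main theorem of~\cite{BDFWXZ26} and its white-box version.

\begin{theorem}\label{thm:main}
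Fix a constant $c>0$ and a bound $T=\poly(n)$. There is a randomized algorithm
in the adjacency list model that explicitly maintains a clustering of a signed
complete graph on at most $n$ vertices, under any sequence of at most $T$ vertex
insertions and deletions. With probability at least $1-n^{-c}$:
\begin{enumerate}[label=(\roman*)]
\item after every update, the clustering is an $O(1)$-approximation; and
\item for every $m$, the first $m$ updates take $O(m\log^6 n)$ time in total.
\end{enumerate}
This holds even against a white-box adversary, who sees the algorithm's state
and all its past random bits before choosing each update.
\end{theorem}

The only external ingredients are Hoeffding's inequality and balanced search
trees. The approximation ratio is a large absolute constant. We have not tried
to optimize it or the exponent of the logarithm.

\section{Technical Overview}

An optimal clustering contains disjoint \emph{atoms}, which are near-cliques
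with few outgoing edges, and the vertices outside atoms have total degree
$O(\OPT)$. It therefore suffices to keep each atom mostly together while never
forming a cluster that is far from a clique. Atoms can appear and disappear
quickly, so we use them only in the analysis.

\paragraph{Cores.}
When the algorithm finds a near-clique, it records it as a \emph{core}. Each
core has a separate \emph{cluster}, which a vertex may join if it is adjacent to
most of the core. A core never gains a vertex, ignores what happens to its
cluster, and is discarded only when an $\eps$-fraction of it has been deleted
from the graph. Each vertex lies in $O(\log n)$ cores, so all cores created in
$m$ updates have total size $O(m\log n)$. We charge the algorithm's work to this
total and to the updates themselves. Since no action of the algorithm destroys a
core, there are no cascades of rebuilding to control.

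\paragraph{Weighted sampling.}
A vertex in no cluster is \emph{free} and is output as a singleton. It has a
weight, which starts at $n$ and is lowered to its degree whenever we find it
much too large. We repeatedly draw a free vertex in proportion to its weight and
try to lower the weight, put the vertex in a cluster, or create a core in its
neighborhood. One of these always works for a vertex of an atom. Hence
$\Theta(\log n)$ consecutive failures certify that the total weight is
$O(\OPT)$.

Weights can also become too \emph{small}, because degrees grow unnoticed. This
turns out to be harmless. A weight is always at least the number of older
neighbors of the vertex, and creating a core resets the weights of the vertices
around it. We deduce that the number of pairs we separate inside an atom is at
most a constant times its weight.

\paragraph{Relation to earlier work.}
Several ideas come from~\cite{BDFWXZ26}: tolerating new edges that leave a
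cluster, counting deletions of vertices that have since moved elsewhere, and
alerting the vertices around a new cluster (their \emph{identification} step).
So do the geometric growth of the clusters associated with one vertex and the
observation that fresh samples give white-box robustness. Our initial weight $n$
corresponds to their entering each singleton in every degree list.

Atoms are essentially the clean clusters of~\cite{BBC04}, with the name taken
from~\cite{CLLN23}. Finding near-cliques by comparing neighborhoods, and doing
so from samples, goes back to~\cite{CLMNPT21,AW22}. Locating a cluster through
sampled neighbors, and treating the late arrivals of a near-clique separately,
appear in~\cite{CLMP24,DMM25} as well as~\cite{BDFWXZ26}. What we add is the
separation of cores from clusters, the weighted sampling loop, and the resulting
analysis.

\section{Preliminaries}

\paragraph{Notation.}
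We identify the input with its graph $G=(V,E^+)$ of $(+)$ edges. Let $N[v]$ be
the closed neighborhood of $v$, let $d(v)=|N[v]|$, and let
$d(X)=\sum_{v\in X}d(v)$. A \emph{neighbor} of $v$ is any element of $N[v]$, so
\emph{every vertex counts as its own neighbor}. We write $\cost(\mathcal C)$ for
the number of disagreements of a clustering $\mathcal C$, and $\OPT$ for the
minimum cost in the current graph. Logarithms are in base $2$. Throughout,
\[
\eps=1/400 \qquad\text{and}\qquad r=\lceil C_0\log n\rceil,
\]
where $C_0$ is a large constant depending on $c$ and on the exponent of $T$.

\subsection{The Problem Description and the Model}

\begin{definition}[Vertex updates in the adjacency list model~\cite{AW22,CLMP24,BDFWXZ26}]
The graph starts empty, and its vertices have names in $\{1,\dots,n\}$ for a
known $n\ge2$. An update inserts a vertex together with its edges to present
vertices, or deletes a vertex together with its edges. The algorithm is told the
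vertex and the type of update. In $O(1)$ time it can obtain the degree of a
vertex, obtain its $i$-th or a uniformly random neighbor, or test whether two
vertices are adjacent.
\end{definition}

A reinserted vertex is regarded as a new vertex. Thus the label of a pair never
changes while both vertices are present. In the \emph{white-box}
model~\cite{ABJ22}, each update may depend on everything that happened before
it, but not on random bits yet to be drawn.

\subsection{Standard Tools}

A \emph{sample} from $N[v]$ is a sequence $R=(x_1,\dots,x_r)$ of independent
uniform elements of $N[v]$. For a vertex set $X$, put
\[
\est_R(X)=\frac{d(v)}{r}\,\bigl|\{i: x_i\in X\}\bigr|.
\]
We call $R$ \emph{accurate for $X$} if $\est_R(X)$ differs from $|X\cap N[v]|$
by at most $\eps\,d(v)$.

\begin{proposition}[Hoeffding's inequality~\cite{Hoe63}]\label{prop:hoeffding}
For any fixed set $X$, a sample is accurate for $X$ with probability at least
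$1-2e^{-2\eps^2r}$.
\end{proposition}

We also use a balanced search tree with subtree sums. It stores up to $n$
weighted items and supports insertion, deletion, reweighting, and drawing an
item with probability proportional to its weight, each in $O(\log n)$ time.

\section{Correlation Clustering with Atoms}

This section concerns a single graph. Fix an optimal clustering, say the
lexicographically first one. Let $O(v)$ be its cluster containing $v$, and let
$\err(v)=|N[v]\sym O(v)|$ be the number of its disagreements at $v$. Then
$\sum_v\err(v)=2\,\OPT$.

\begin{lemma}\label{lem:atoms}
There are nonempty sets, called \emph{atoms}, contained in distinct optimal
clusters, such that
\begin{equation}\label{eq:atom}
|N[v]\sym K|\le\eps|K|\qquad\text{for every atom $K$ and every $v\in K$,}
\end{equation}
and the set $B$ of vertices in no atom satisfies $d(B)=O(\OPT)$.
\end{lemma}

\begin{proof}
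Let $\gamma=\eps/3$. For each optimal cluster $O$, let
$K=\{v\in O:\err(v)\le\gamma|O|\}$, and declare $K$ an atom if
$|O\setminus K|\le\gamma|O|$. In that case every $v\in K$ has
$|N[v]\sym K|\le2\gamma|O|\le\eps|K|$.

Each vertex of $O\setminus K$ has $\err(v)>\gamma|O|$, and
$|O\setminus K|\ge\gamma|O\cap B|$ whether or not $K$ is an atom. Hence
$\sum_{v\in O}\err(v)\ge\gamma^2|O\cap B|\,|O|$. Since
$d(v)\le|O(v)|+\err(v)$, summing over $O$ gives
$d(B)\le2(\gamma^{-2}+1)\,\OPT$.
\end{proof}

Given a clustering, let $\spl(K)$ be the number of pairs in $K$ that it
separates.

\begin{lemma}\label{lem:cost}
Let $\mathcal C$ be a clustering in which any two vertices of a cluster $C$ have
at least $|C|/24$ common neighbors. Then
\[
\cost(\mathcal C)\le O(\OPT)+\sum_{\text{atoms }K}\spl(K).
\]
\end{lemma}

\begin{proof}
A separated $(+)$ pair touches $B$, joins two different atoms, or lies inside an
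atom. There are at most $d(B)$, $\OPT$, and $\sum_K\spl(K)$ pairs of these three
kinds, respectively.

At most $\OPT$ of the $(-)$ pairs lie inside optimal clusters. Any other $(-)$
pair $\{u,v\}$ inside a cluster $C\in\mathcal C$ has $O(u)\ne O(v)$. Each common
neighbor of $u$ and $v$ then lies outside $O(u)$ or outside $O(v)$, so
$\err(u)+\err(v)\ge|C|/24$. If $C$ contains $p$ such pairs, summing over them
gives $p\,|C|/24\le|C|\sum_{u\in C}\err(u)$. So there are at most $48\,\OPT$
such pairs over all clusters.
\end{proof}

\section{The Algorithm}

\paragraph{The state.}
The algorithm stores a family of possibly overlapping vertex sets, called
\emph{cores}. The \emph{size} $s(S)$ of a core $S$ is its cardinality \emph{at
creation}. Afterwards $S$ changes only by losing vertices that are deleted from
the graph. Cores are ordered by decreasing size, with ties broken by time of
creation.

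Each core $S$ has a \emph{cluster} $C(S)$, which is initially empty and need not
be a subset of $S$. Every vertex either belongs to exactly one cluster or is
\emph{free}. A free vertex $v$ has a weight $w(v)\in\{1,\dots,n\}$, and $w(X)$
denotes the total weight of the free vertices in a set $X$. The output consists
of the nonempty clusters and a singleton for each free vertex.

To \emph{release} a vertex $v$ is to take it out of its cluster, if it has one,
and make it free with $w(v)=n$. This does not change any core.

\begin{framed}
\begin{alg}\label{alg:update}\textbf{Processing an update.}
\begin{enumerate}
\item If $v$ is inserted, release it. If $v$ is deleted, remove it from its
cluster or from the free vertices, and from every core containing it. Then
\emph{retire} each core $S$ with $|S|<(1-\eps)s(S)$: release all vertices of
$C(S)$ and discard $S$.
\item While a free vertex exists, run a \emph{round}: draw $r$ free vertices
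independently, with probabilities proportional to their weights, and visit them
in turn (Algorithm~\ref{alg:visit}) until a visit succeeds. If all $r$ visits
fail, the update is finished.
\end{enumerate}
\end{alg}
\end{framed}

\begin{framed}
\begin{alg}\label{alg:visit}\textbf{Visiting a free vertex $v$.}
Let $d=d(v)$. The visit ends as soon as it succeeds or fails.
\begin{enumerate}
\item \textbf{Reweight.} If $w(v)>2d$, set $w(v)\gets d$ and succeed.
\item \textbf{Join.} Draw a sample $R$ from $N[v]$. Call a core $S$
\emph{suitable} if
\[
s(S)\ge d/4\qquad\text{and}\qquad\est_R(S)\ge0.8\,s(S).
\]
If no core is suitable, go to Step~3. Otherwise let $S$ be the first suitable
core. If $|C(S)|<12\,s(S)$, move $v$ to $C(S)$ and succeed. If not, fail.
\item \textbf{Create.} Let $A$ be the set, not yet listed, of all $u\in N[v]$
such that
\[
d(u)\le2d,\qquad \est_R(N[u])\ge(1-4\eps)d,\qquad
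u\text{ is in no core of size at least }d/4.
\]
Draw a second sample $R'$ from $N[v]$. If $\est_{R'}(A)<0.6\,d$, fail. Otherwise
list $A$ and make it a new core, release all of $N[u]$ for every $u\in A$ that
occurs in $R'$, and succeed.
\end{enumerate}
\end{alg}
\end{framed}

A failed visit changes nothing. Call $R$ \emph{good} if it is accurate for every
core and for every $N[u]$, $u\in V$. Call $R'$ \emph{good} if it is accurate for
$A$ and for every $A\cap N[x]$, $x\in V$. \textbf{Until
Section~\ref{sec:together}, we assume that all samples drawn so far are good.}
Statements about the state refer to moments when a visit starts or an update
ends.

We record two consequences. First, in Step~2, the estimate for a core of size
$s\ge d/4$ has error at most $\eps d\le0.01s$. For such a core $S$,
\begin{equation}\label{eq:suitable}
|N[v]\cap S|\ge0.9s\ \Longrightarrow\ S\text{ is suitable}\ \Longrightarrow\
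|N[v]\cap S|\ge0.79s.
\end{equation}
Second, a core created in Step~3 has size
\begin{equation}\label{eq:size}
s=|A|\ge(0.6-\eps)d\ge d/2.
\end{equation}

\section{Correctness of Each Cluster}

We first show that cores stay close to cliques and that clusters stay close to
their cores.

\begin{lemma}\label{lem:core}
Let $S$ be a core of size $s$.
\begin{enumerate}[label=(\alph*)]
\item Every vertex of $S$ has at least $(1-11\eps)s$ neighbors in $S$.
\item Every vertex of $C(S)$ has at least $3s/4$ neighbors in $S$, and
$|C(S)|\le12s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $S$ has not been retired, it has lost at most $\eps s$ vertices.

(a) Suppose $S$ was created at a visit to $v$, with $d=d(v)$. Each $u\in A$ was
then adjacent to all but $5\eps d$ vertices of $N[v]\supseteq A$, and
$5\eps d\le10\eps s$ by~\eqref{eq:size}.

(b) By~\eqref{eq:suitable}, a vertex has at least $0.79s$ neighbors in $S$ when
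it joins $C(S)$, and $0.79-\eps\ge3/4$. Step~2 enforces the bound on $|C(S)|$.
\end{proof}

By (b) and $|S|\le s$, any two vertices of $C(S)$ have at least
$s/2\ge|C(S)|/24$ common neighbors. Hence \emph{the output always satisfies the
hypothesis of Lemma~\ref{lem:cost}}.

The next lemma says that all vertices of an atom have the same view of a large
core.

\begin{lemma}\label{lem:rigid}
Let $K$ be an atom with $k$ vertices and $S$ a core of size $s\ge k/12$. If some
vertex of $K$ has at least $s/2$ neighbors in $S$, then every vertex of $K$ has
at least $0.9s$ neighbors in $S\cap K$.
\end{lemma}

\begin{proof}
By~\eqref{eq:atom}, each vertex of $K$ has at most $\eps k\le12\eps s$ neighbors
outside $K$, and at most $12\eps s$ non-neighbors inside $K$. As
$12\eps s<s/2$, the hypothesis yields a vertex $u\in S\cap K$.
Lemma~\ref{lem:core}(a) applied to $u$ gives $|S\cap K|\ge(1-23\eps)s$. So every
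vertex of $K$ has at least $(1-35\eps)s\ge0.9s$ neighbors in $S\cap K$.
\end{proof}

\section{Correctness of the Free Vertices}

It remains to bound $\sum_K\spl(K)$. We show that it is $O(w(V))$, and then that
$w(V)=O(\OPT)$ when an update ends.

\subsection{The weights pay for the separated pairs}

\begin{lemma}\label{lem:weights}
Let $v$ be any vertex.
\begin{enumerate}[label=(\alph*)]
\item If $v$ has at least $p$ neighbors that were inserted no later than $v$,
then $v$ is free with $w(v)\ge p$, or it is in the cluster of a core of size at
least $p/4$.
\item If $v$ has at least $0.9s$ neighbors in a core $S$ of size $s$, then $v$
is free with $w(v)\ge0.9s$, or it is in the cluster of $S$ or of a core that
precedes $S$ in the order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the last time $v$ was released, reweighted, or moved to a cluster.
The status of $v$ has not changed since. Let $d$ be the value of $d(v)$ at time
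$\tau$. A release or reweighting gave $w(v)\ge d$, and a move was to the cluster
of a core of size at least $d/4$.

(a) The $p$ neighbors were present at time $\tau$, so $d\ge p$.

(b) Since $S$ never gains vertices, $v$ has had at least $0.9s$ neighbors in $S$
for as long as both have existed. We claim that $S$ existed at time $\tau$. This
is clear if $v$ was inserted after $S$ was created. Otherwise, consider the visit
that created $S=A$, and let $d'\le2s$ be the degree in~\eqref{eq:size}. Then
$|A\cap N[v]|\ge0.9s>\eps d'$, so the good sample $R'$ contained some
$u\in A\cap N[v]$. That visit therefore released $v\in N[u]$, which proves the
claim.

Thus $v$ had at least $0.9s$ neighbors in $S$ at time $\tau$. If $v$ is free,
then $w(v)\ge d\ge0.9s$. Suppose instead that $v$ joined $C(S')$ and that $S$
precedes $S'$. Then $s\ge s(S')\ge d/4$, so $S$ was suitable
by~\eqref{eq:suitable}. This contradicts the choice of $S'$ as the first
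suitable core.
\end{proof}

\begin{lemma}\label{lem:split}
Every atom $K$ satisfies $\spl(K)\le14\,w(K)$.
\end{lemma}

\begin{proof}
Let $k=|K|$.

\emph{Case 1: $K$ meets the cluster of a core of size at least $k/12$.} Let $S$
be the first core whose cluster meets $K$. Its size is $s\ge k/12$. By
Lemmas~\ref{lem:core}(b) and~\ref{lem:rigid}, every vertex of $K$ has at least
$0.9s$ neighbors in $S$. By Lemma~\ref{lem:weights}(b) and the choice of $S$,
every vertex of $K\setminus C(S)$ is free with weight at least $0.9s\ge k/14$.
Hence $\spl(K)\le k\,|K\setminus C(S)|\le14\,w(K)$.

\emph{Case 2: $K$ meets no such cluster.} Order $K$ by insertion time. For
$i>k/2$, the $i$-th vertex has at least $i-\eps k\ge k/3$ neighbors inserted no
later than itself. By Lemma~\ref{lem:weights}(a), it is free with weight at
least $k/3$. Hence $w(K)\ge k^2/6$, and $\spl(K)\le k^2/2\le3\,w(K)$.
\end{proof}

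\subsection{The total weight is small}

\begin{lemma}\label{lem:progress}
Every visit to a vertex of an atom succeeds.
\end{lemma}

\begin{proof}
Let $v$ lie in an atom $K$ with $k$ vertices, let $d=d(v)$, and suppose that
Step~1 does not apply. By~\eqref{eq:atom}, every $u\in K$ has
$(1-\eps)k\le d(u)\le(1+\eps)k$. In particular, a core of size at least $d/4$
has size at least $k/5$, which is large enough for Lemma~\ref{lem:rigid}.

\emph{Case 1: some core is suitable.} Let $S$ be the first one, and let $s$ be
its size. By~\eqref{eq:suitable} and Lemma~\ref{lem:rigid},
$|S\setminus K|\le0.1s$. So by Lemma~\ref{lem:core}(b), each vertex of $C(S)$
has at least $s/2$ neighbors in $S\cap K$. Counting these adjacencies from both
sides gives
\[
|C(S)|\cdot s/2\le d(S\cap K)\le s\,(1+\eps)k.
\]
Thus $|C(S)|\le10(1+\eps)s<12s$, and $v$ joins $C(S)$.

\emph{Case 2: no core is suitable.} Then no core of size at least $d/4$ contains
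a vertex of $K$, since Lemma~\ref{lem:core}(a), Lemma~\ref{lem:rigid},
and~\eqref{eq:suitable} would make it suitable. Moreover, each $u\in K$ has
$d(u)\le2d$ and $|N[v]\setminus N[u]|\le2\eps k\le3\eps d$, so
$\est_R(N[u])\ge(1-4\eps)d$. Therefore $K\cap N[v]\subseteq A$, and
$|A|\ge d-\eps k\ge(1-2\eps)d$. It follows that
$\est_{R'}(A)\ge(1-3\eps)d\ge0.6d$, and a core is created.
\end{proof}

Let $F$ be the set of free vertices $v\in B$ with $w(v)\le2d(v)$. By Step~1 and
Lemma~\ref{lem:progress}, a visit can fail only at a vertex of $F$. Call a round
\emph{unlucky} if $w(V)>4d(B)$ when it starts and all $r$ of its draws lie in
$F$. Since $w(F)\le2d(B)$, a round is unlucky with probability at most $2^{-r}$,
whatever the history before it.

\begin{lemma}\label{lem:approx}
If no round is unlucky, the output after every update has cost $O(\OPT)$.
\end{lemma}

\begin{proof}
An update ends either with no free vertex or with a round whose draws all lie in
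$F$. In both cases $w(V)\le4d(B)=O(\OPT)$. By Lemmas~\ref{lem:cost}
and~\ref{lem:split}, the cost is at most $O(\OPT)+14\,w(V)=O(\OPT)$.
\end{proof}

\section{Analysis of Time Efficiency}

\subsection{Counting the operations}

\begin{lemma}\label{lem:count}
Every vertex lies in at most $L=1+\log n$ cores. At any point during the first
$m$ updates, the cores created so far have total size $O(m\log n)$, and there
have been $O(m\log^2n)$ releases and $O(m\log^3n)$ rounds.
\end{lemma}

\begin{proof}
When a core of size $s$ is created, every other core containing one of its
vertices has size less than $d/4\le s/2$, by the definition of $A$
and~\eqref{eq:size}. So the cores containing a given vertex, listed in order of
creation, at least double in size at each step. There are at most $L$ of them.

A retired core of size $s$ has lost more than $\eps s$ vertices, and a deletion
affects at most $L$ cores. Hence the retired cores have total size at most
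$mL/\eps$. The remaining cores have total size at most $2\sum_S|S|\le2mL$.

Each insertion causes one release. A core of size $s$ causes at most
$r\cdot2d\le4rs$ releases when it is created, and at most $12s$ when it is
retired. This gives $O(m\log^2n)$ releases.

After a vertex is released, and before it is released again, it is reweighted at
most $\log n$ times and joins at most one cluster. Adding the $O(m\log n)$
creations, there are $O(m\log^3n)$ successful visits. Every round except the
last one of an update contains a successful visit.
\end{proof}

\begin{lemma}\label{lem:time}
The first $m$ updates take $O(m\log^6n)$ time.
\end{lemma}

\begin{proof}
Keep the free vertices in the weighted search tree, and keep each core and each
cluster in a doubly linked list with a counter. Each vertex stores its cluster
or weight and a cross-linked list of the cores containing it. A draw, a release,
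a reweighting, and a join then take $O(\log n)$ time each. So does a deletion,
apart from retirements. Retiring a core of size $s$ takes $O(s)$ time plus its
releases.

In Step~2 of a visit, we compute all nonzero values $\est_R(S)$ by going through
the at most $L$ cores of each sampled vertex. In Step~3, testing whether a
vertex of $N[v]$ lies in $A$ takes one degree query, $r$ edge queries, and a
scan of at most $L$ cores. So a visit takes $O(\log^2n)$ time unless it creates
a core. Creating a core of size $s$ takes $O(d\log n)=O(s\log n)$ further time
plus its releases.

By Lemma~\ref{lem:count}, there are $O(m\log^4n)$ visits, which take
$O(m\log^6n)$ time. All creations, retirements, and releases take
$O(m\log^3n)$ time.
\end{proof}

\subsection{Putting everything together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a white-box adversary. An \emph{experiment} is the drawing of one sample or
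of the $r$ vertices of one round. It \emph{goes wrong} if the sample is not good
or the round is unlucky. Lemma~\ref{lem:count} applies to every initial part of
the execution in which nothing has gone wrong. So there is a fixed
$M=O(T\log^4n)$ such that, if any experiment goes wrong, one of the first $M$
does.

Condition on any history before an experiment in which nothing has gone wrong.
This fixes the graph, the atoms, the state, and, if the experiment is a sample
$R'$, the set $A$. The experiment uses fresh random bits. Cores are nonempty, so
there are at most $nL$ of them, and a sample must be accurate for $O(n^2)$ fixed
sets. By Proposition~\ref{prop:hoeffding} and the bound on unlucky rounds, the
experiment goes wrong with probability at most
\[
q=O(n^2)\,e^{-2\eps^2r}+2^{-r}.
\]
Summing over the position of the first such experiment, something goes wrong
with probability at most $Mq$. This is at most $n^{-c}$ when $C_0$ is large
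enough. If nothing goes wrong, Lemmas~\ref{lem:approx} and~\ref{lem:time} give
(i) and (ii).
\end{proof}

\section*{AI Disclosure}
The algorithm, the proofs, and the text of this paper were produced by an AI
system.

\end{document}
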